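\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\PGSp}{\mathrm{PGSp}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\rhobar}{\bar\rho}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lef}{Lef}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title{Lefschetz numbers and the inverse Galois problem}
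\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ell$ be an odd prime, $n$ an even integer and $t\ge1$. We prove that $\PGSp_n(\F_{\ell^k})$ and $\GSp_n(\F_{\ell^k})$ are Galois groups over $\Q$ for infinitely many odd multiples $k$ of $t$, and that so is $\PSp_n(\F_{\ell^k})$ if $t$ is even or $\ell\equiv\pm1\pmod 8$. This sharpens a theorem of Khare, Larsen and Savin.
\end{abstract}

\maketitle

\section{Introduction}

Every finite group is expected to be the Galois group of an extension of $\Q$. For groups of Lie type over $\F_{\ell^k}$, rigidity and its refinements \cite{MM} have been effective mainly when $k$ is small or the rank is large. When the rank and $\ell$ are fixed and $k$ grows, the examples come from automorphic forms. Wiese \cite{Wi} treated rank one, and Khare, Larsen and Savin \cite{KLS} proved the following. We write $\PGSp_n(\F)=\GSp_n(\F)/\F^\times$, and throughout the paper $n=2m\ge2$.

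\begin{theorem}[\cite{KLS}]\label{kls}
Given a prime $\ell$ and $t\ge1$, there is a multiple $k$ of $t$ such that one of $\PSp_n(\F_{\ell^k})$ and $\PGSp_n(\F_{\ell^k})$ is a Galois group over $\Q$.
\end{theorem}

For odd $\ell$ this does not say which group occurs, and it says nothing about $k$ beyond giving a divisor. The remarks in \cite[\S5.3]{KLS} single out two problems that the method cannot reach. One is to realize $\PGL_2(\F_{\ell^k})$ for infinitely many $k$. The other is to realize $\PSp_n(\F_{\ell^k})$ for even one $k$ prime to a given integer. Our main theorem determines both the group and the power of $2$ in $k$.

\begin{theorem}\label{main}
Let $\ell$ be an odd prime and $t\ge1$.
\begin{enumerate}
\item There are infinitely many odd multiples $k$ of $t$ for which $\PGSp_n(\F_{\ell^k})$ and $\GSp_n(\F_{\ell^k})$ are Galois groups over $\Q$.
\item If $t$ is even or $\ell\equiv\pm1\pmod8$, there are infinitely many odd multiples $k$ of $t$ for which $\PSp_n(\F_{\ell^k})$ is a Galois group over $\Q$.
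\end{enumerate}
\end{theorem}

Thus for all $\ell$, $n$ and $t$, \emph{each} of the two alternatives in Theorem \ref{kls} occurs infinitely often. In particular the first problem has a positive answer in every even dimension. Instead of the power of $2$ in $k$, we can prescribe the power of an odd prime.

\begin{theorem}\label{odd}
Let $\ell$ be any prime and $t\ge1$. Let $r\neq\ell$ be an odd prime dividing none of the numerators of $\zeta(-1),\zeta(-3),\dots,\zeta(1-n)$. There are infinitely many multiples $k$ of $t$, with $k/t$ prime to $r$, for which one of $\PSp_n(\F_{\ell^k})$ and $\PGSp_n(\F_{\ell^k})$ is a Galois group over $\Q$.
\end{theorem}

The condition on numerators holds for every regular prime, and for every prime if $n\le10$. When $\ell=2$ both groups are $\Sp_n(\F_{2^k})$.

One may also fix $k$ and vary $\ell$. Dieulefait and Wiese \cite{DW} realized $\PSL_2(\F_{\ell^k})$, and for odd $k$ also $\PGL_2(\F_{\ell^k})$, for a set of primes $\ell$ of positive density. Arias-de-Reyna, Dieulefait, Shin and Wiese \cite{ADSW} obtained positive density for all even $n$, again without deciding between the two groups. Our construction removes this ambiguity too.

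\begin{theorem}\label{horizontal}
For every $k\ge1$, each of $\PSp_n(\F_{\ell^k})$, $\PGSp_n(\F_{\ell^k})$ and $\GSp_n(\F_{\ell^k})$ is a Galois group over $\Q$ for all $\ell$ in some set of primes of positive density.
\end{theorem}

We take the general plan from \cite{KLS}, which builds on \cite{Wi} and \cite{KW}. One attaches to a cusp form on $\GL_n$ a mod $\ell$ representation in which inertia at an auxiliary prime $q$ supplies an element of large prime order $p$. The prime $q$ is chosen using the Hermite--Minkowski theorem, the image is identified using the theorem of Larsen and Pink, and $p$ forces $t\mid k$.

What we add is a constraint on $k$ from the other side. We count the relevant cusp forms, with signs, and choose the local conditions so that the count is prime to $r$ (where $r=2$ for Theorem \ref{main}). A suitable power of the Frobenius at $\ell$ permutes these forms, and one of its orbits must have length prime to $r$. The main steps are:
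\begin{enumerate}
\item A large image criterion that is compatible with such a count. The prime $q$ can no longer split in all small fields as it does in \cite{KLS}. We use a simple supercuspidal representation at $r$, and make the Frobenius at $q$ imitate an inertia element at $r$.
\item The evaluation of the count as a Lefschetz number, together with its exact $r$-adic valuation.
\end{enumerate}
The method of Lefschetz numbers is due to Harder and Rohlfs \cite{Ro}. It was used to produce self-dual cusp forms in \cite{BS} and \cite{CC}, and Kionke \cite{Ki} computed the Lefschetz numbers of symplectic involutions on principal congruence subgroups. Proposition \ref{lef} is a variant of these computations. Counts of cusp forms with simple supercuspidal components in terms of zeta values appear in the work of Gross \cite{Gr}.

We do not prove the statement one would really like, that these groups occur for every $k$. Counting orbits controls one prime factor of $k$ at a time. The second problem of \cite{KLS} is therefore solved only in part: for powers of $2$ when $\ell\equiv\pm1\pmod8$, and for powers of a prime $r$ as in Theorem \ref{odd} when $\ell=2$.

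Section \ref{groups} contains the group theory, and Section \ref{prelim} fixes the local data. The count is made in Section \ref{count}. Theorems \ref{main} and \ref{odd} are proved in Section \ref{proofs}, and Theorem \ref{horizontal} in Section \ref{extra}.

\section{Some group theory}\label{groups}

An irreducible subgroup of $\GL(V)$ is \emph{primitive} if it does not permute the summands of any decomposition $V=V_1\oplus\dots\oplus V_d$ with $d>1$.

\begin{theorem}\label{crucial}
There is a constant $p_0=p_0(n)$ such that for every prime $p>p_0$ some $a=(a_1,\dots,a_m)\in\F_p^m$ has the following properties.
\begin{enumerate}
\item The $n$ elements $\pm a_i$ are distinct, and the set they form is stable under multiplication by $u\in\F_p^\times$ only for $u=\pm1$.
\item Let $\ell\ne p$ be prime and $\Gamma\subset\GSp_n(\bar\F_\ell)$ be finite, irreducible and primitive. Suppose that $\Gamma$ contains an element $x\in\Sp_n(\bar\F_\ell)$ with eigenvalues $\zeta^{\pm a_i}$, where $\zeta$ has order $p$. Then either $\ell=2$ and $\Gamma$ preserves a non-degenerate quadratic form up to scalars, or, after conjugation,
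\begin{equation}\label{trapped}
x\in\Sp_n(\F)\subset\Gamma\subset\GSp_n(\F)\,\bar\F_\ell^\times
\end{equation}
for some finite field $\F$.
\end{enumerate}
\end{theorem}

\begin{proof}
At three points we discard the vectors $a$ lying in certain proper subspaces of $\F_p^m$. These subspaces do not depend on $\ell$ and their number is bounded in terms of $n$, so some vector survives when $p$ is large.

First discard those $a$ with $a_i=0$ for some $i$, or with $a_i=ua_j$ for some $i\neq j$ and some $u$ with $u^n=1$. If $u$ stabilizes $\{\pm a_i\}$, then $u^n=1$ and $ua_1=\pm a_j$ for some $j$. This gives (1).

For (2), put $V=\bar\F_\ell^n$. By \cite[Theorem 0.2]{LP} there are normal subgroups $\Gamma_1\subset\Gamma_2\subset\Gamma_3$ of $\Gamma$ such that $\Gamma_1$ is an $\ell$-group, $\Gamma_2/\Gamma_1$ is abelian, $\Gamma_3/\Gamma_2$ is a product of simple groups of Lie type in characteristic $\ell$, and $[\Gamma:\Gamma_3]$ is bounded in terms of $n$. For large $p$ we have $x\in\Gamma_3$. Irreducibility gives $\Gamma_1=1$. By primitivity every normal subgroup acts isotypically. So $\Gamma_2$ consists of scalars, and $\Gamma_3$ is irreducible because the eigenvalues of $x$ are distinct.

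The group $\Delta=[\Gamma_3,\Gamma_3]\subset\Sp_n(\bar\F_\ell)$ is a central product of quasi-simple groups $\Delta_i$, and $\Gamma_3=\Gamma_2\Delta$. Thus $\Delta$ is irreducible, and $x\in\pm\Delta$, whence $x\in\Delta$. The space $V$ is a tensor product of irreducible representations of the $\Delta_i$. Having distinct eigenvalues, $x$ has a non-central component in each $\Delta_i$. So $p$ divides each $|\Delta_i|$, which for large $p$ excludes the finitely many exceptional small groups. Hence $\Delta_i$ is a quotient of the fixed group of a Frobenius map on a simply connected simple algebraic group.

By Steinberg's restriction and tensor product theorems \cite[\S13]{St}, $V=\bigotimes_j V_j$, where each $V_j$ is a Frobenius twist of a non-trivial restricted irreducible representation of one of these algebraic groups. Let $\tilde D$ be the product of the algebraic groups, with one factor for each $j$, and let $D$ be its image under the external tensor product of the untwisted representations. Then $\Delta\subset D$. Since $V$ is self-dual for $\Delta$, the uniqueness in Steinberg's theorems shows that each $V_j$ is self-dual. So $D$ preserves a bilinear form, and Schur's lemma for $\Delta$ gives $D\subset\Sp_n$.

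A restricted irreducible representation of highest weight $\lambda$ has dimension greater than $\langle\lambda,\alpha^\vee\rangle$ for each simple root $\alpha$. The root system of $\tilde D$ and its weights on $V$ therefore belong to a finite list depending only on $n$. For large $p$, the element $x$ lifts to an element of order $p$ in a maximal torus of $\tilde D$. If $D$ has rank less than $m$, this puts $a$ in one of boundedly many proper subspaces, which we discard.

So $D$ contains a maximal torus of $\Sp_n$, and its roots form a subsystem of $C_m$. As $D$ is irreducible, its Weyl group is transitive on the weights $\pm e_i$. The subsystem is then either $C_m$ or the set of all short roots. In the second case $\ell=2$ and $D=\SO_n$. The quadratic form fixed by the irreducible group $\Delta$ is unique up to scalars, so $\Gamma$ preserves it up to scalars.

In the first case $\tilde D$ is simple and $\Delta$ is the fixed group of a Frobenius map $F$ of $\Sp_n$. It is conjugate to some $\Sp_n(\F)$, unless $n=4$, $\ell=2$ and $\Delta$ is a Suzuki group. In that event $F$ preserves the centralizer of $x$, a maximal torus, and acts on its cocharacters by a power of $2$ times a $2\times2$ matrix with entries $\pm1$. Since $F(x)=x$, the vector $a$ is an eigenvector of this matrix modulo $p$. We discard these finitely many lines. Finally, $\Gamma$ normalizes $\Delta$, and the normalizer of $\Sp_n(\F)$ in $\GL_n(\bar\F_\ell)$ is $\GSp_n(\F)\bar\F_\ell^\times$ (see \cite[\S2]{KLS}).
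\end{proof}

\section{Preliminaries for the proofs}\label{prelim}

We regard $\bar\Q$ as a subfield of $\C$, write $c\in G_\Q$ for complex conjugation, and write $I_v\subset D_v$ for inertia and decomposition groups at a prime $v$. We fix an isomorphism $\C\simeq\bar\Q_\ell$ and an arithmetic Frobenius element $\sigma\in G_\Q$ at the resulting place above $\ell$.

\subsection{A wildly ramified local parameter at $r$}\label{wild}

Let $r\ne\ell$ be a prime and $\psi$ a non-trivial additive character of $\F_r$. Let $K_r\subset\GL_n(\Z_r)$ consist of the matrices that are upper unitriangular modulo $r$. It has the character
$$\chi_r(h)=\psi(h_{12}+h_{23}+\dots+h_{n-1,n}+h_{n1}/r).$$
An irreducible representation of $\GL_n(\Q_r)$ containing $\chi_r$ is supercuspidal of conductor $r^{n+1}$; these are the simple supercuspidal representations \cite{GR}, \cite{KL}. Its Langlands parameter is thus irreducible with Swan conductor $1$. Such parameters are described fully in \cite{BH}, but we need only the lemma below.

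Fix $\gamma\in I_r$ that maps to a topological generator of tame inertia, and on which the $r$-adic cyclotomic character is a primitive root modulo $r^2$ if $r$ is odd, and is $3$ modulo $8$ if $r=2$. This is possible because wild inertia maps onto $1+r\Z_r$.

\begin{lemma}\label{local}
Let $V$ be a reduction mod $\ell$ of an irreducible representation $D_r\to\GL_n(\bar\Q_\ell)$ with Swan conductor $1$.
\begin{enumerate}
\item The group $I_r$ acts irreducibly on $V$.
\item If $I_r$ permutes the summands of $V=V_1\oplus\dots\oplus V_d$, then $\gamma$ acts on them as a $d$-cycle.
\item If $\ell=2$ and $I_r$ preserves a non-degenerate quadratic form on $V$, then $\gamma$ has non-zero Dickson invariant.
\end{enumerate}
\end{lemma}

\begin{proof}
All breaks of the representation equal $1/n$. Breaks are unchanged by reduction, and Swan conductors are integers in characteristic $\ell$ as well \cite[Chapter 1]{Ka}. This proves (1).

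In (2), $V$ is induced from the stabilizer of $V_1$ in $I_r$, so
$$1=\Sw(V_1)+\dim V_1\cdot\Sw(\Ind 1).$$
If the wild inertia group $P$ moved a summand, then $\Sw(\Ind1)\ge1$, and $V_1$ would be a tame character. Such a character extends to $I_r$, making $V$ a twist of the reducible representation $\Ind1$. Hence the transitive action on the summands factors through $I_r/P$.

In (3), $r$ is odd and $V^P=0$. As $I_r/P$ is procyclic, Clifford theory shows that $V|_P$ is a sum of distinct irreducible representations $U_i=\gamma^iU_0$, $i\in\Z/d\Z$. A non-trivial irreducible representation of a group of odd order has odd dimension and is not self-dual. Since duality commutes with $\gamma$, the integer $d$ is even and $U_i$ is dual to $U_{i+d/2}$. The polar form vanishes on $L=U_0\oplus\dots\oplus U_{d/2-1}$. The quadratic form on $L$ is then the square of a $P$-invariant linear form, so it vanishes too. The Dickson invariant of $\gamma$ is the parity of $\dim L/(L\cap\gamma L)=\dim U_0$.
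\end{proof}

\subsection{A lemma on zeta values}

\begin{lemma}\label{zeta}
Let $1\le i\le m$ and $z_i=\zeta(1-2i)(q^{2i}-1)$. If $q\equiv3\pmod 8$, then $\ord_2z_i=1$. If $r$ is as in Theorem \ref{odd} and $q$ is a primitive root modulo $r^2$, then $\ord_rz_i=0$.
\end{lemma}

\begin{proof}
We have $\zeta(1-2i)=-B_{2i}/2i$. If $(r-1)\mid 2i$, the theorem of von Staudt and Clausen gives $\ord_r\zeta(1-2i)=-1-\ord_r(2i)$. On the other hand $\ord_r(q^{2i}-1)$ is $1+\ord_r(2i)$ for odd $r$ and $2+\ord_2(2i)$ for $r=2$. If $(r-1)\nmid2i$, then $q^{2i}-1$ is prime to $r$, while $\zeta(1-2i)$ is $r$-integral by Kummer's congruences and so a unit by hypothesis.
\end{proof}

\subsection{Fixing the data}\label{data}

For Theorem \ref{main} put $r=2$. In both Theorems \ref{main} and \ref{odd} we may multiply $t$ by any integer prime to $r$. It is therefore enough to find one suitable $k$ for each sufficiently large $t$. There are five cases. The table defines a sign $\delta$ and an integer $w$; the last two columns are explained below.

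\begin{center}
\begin{tabular}{c|l|c|c|c|c}
case & aim & $\delta$ & $w$ & $|C|$ & $\nu$ on $\hat\Z^\times$\\ \hline
1 & Theorem \ref{odd} & $-1$ & $0$ & $p$ & $1$\\
2 & $\PGSp_n$, $t$ odd & $1$ & $0$ & $p$ & $1$\\
3 & $\PSp_n$, $t$ even & $-1$ & $0$ & $p$ & $1$\\
4 & $\PSp_n$, $t$ odd & $\ell\bmod 8$ & $1$ & $2p$ & $(\frac{\cdot}{q})$\\
5 & $\PGSp_n$, $t$ even & $1$ & $0$ & $2p$ & $(\frac{\cdot}{q})\,\omega$
\end{tabular}
\end{center}

By Zsigmondy's theorem there is a prime $p$ modulo which $\ell$ has order $t$ if $\delta=1$, and order $2t$ if $\delta=-1$. Thus $\ell^t\equiv\delta\pmod p$. As $t$ is large, $p>\max(p_0,n+1,r)$. Fix $a$ as in Theorem \ref{crucial}.

In case 5 put $b=\ord_2(\ell^t-1)\ge3$. Choose a prime $s\neq\ell,p$ with $\ord_2(s-1)=b$, and a character $\omega$ of $\F_s^\times$ of order $2^b$. Then $\omega(-1)=-1$. In the other cases everything involving $s$ is to be omitted.

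Let $S=\{\ell,r,s\}$. Let $M$ be the compositum of $\Q(\zeta_{pr^3})$ and of all fields of degree at most $n$ that are unramified at the primes outside $S$. It is finite over $\Q$ by the Hermite--Minkowski theorem. By \v Cebotarev's theorem there is a prime $q\notin S\cup\{p\}$ whose Frobenius class in $\mathrm{Gal}(M/\Q)$ is that of $\gamma$. Then $q\equiv1\pmod p$, and $q$ satisfies the hypothesis of Lemma \ref{zeta} for $r$.

Let $C\subset\F_q^\times$ be the subgroup of the order shown, and $\theta$ a character of $C$ of order $p$. Let $\nu$ be the Hecke character of finite order whose restriction to $\hat\Z^\times$ is as shown. In every case $\nu_\infty(-1)=(-1)^w$. Put $\mu=\nu|\cdot|^w$, so that its finite part satisfies $\mu_f(\alpha)=\alpha^{-w}$ for $\alpha\in\Q^\times$.

We now define a group $K=\prod K_v\subset\GL_n(\hat\Z)$ and a character $\chi=\prod\chi_v$ of $K$. Write $i'=n+1-i$.
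\begin{itemize}
\item $K_r$ and $\chi_r$ are as in \S\ref{wild}.
\item $K_q$ consists of the matrices that modulo $q$ are upper triangular with diagonal entries in $C$, and
$$\chi_q(h)=\prod_{i=1}^m\theta(h_{ii}/h_{i'i'})^{a_i}\,\nu_q(h_{i'i'})^{-1}.$$
\item $K_s$ consists of the matrices whose lower left $m\times m$ block vanishes modulo $s$, and $\chi_s(h)$ is $\omega^{-1}$ of the determinant of the lower right block.
\item For all other $v$, $K_v=\GL_n(\Z_v)$ and $\chi_v=1$.
\end{itemize}

\section{Counting self-dual cusp forms}\label{count}

\subsection{An involution on cohomology}

Let $J$ be the antidiagonal matrix with $J_{ii'}=(-1)^i$, and let $\Theta(g)=J\,{}^tg^{-1}J^{-1}$. This is an involution of $\GL_n$ with fixed group $\Sp_n$. Its differential sends the elementary matrix $E_{ij}$ to $(-1)^{i+j+1}E_{j'i'}$. It follows that $\Theta$ preserves $K$, and that
\begin{equation}\label{chi}
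\chi(\Theta h)=\chi(h)\,\nu(\det h)\qquad(h\in K).
\end{equation}

Let $W=\bigwedge^{mw}\Q^n$. Since $W^\vee\simeq W\otimes\det^{-w}$, there is $\iota\in\GL(W)$ with $\iota\,\Theta(g)=\det(g)^{-w}g\,\iota$. We scale $\iota$ so that it fixes the highest weight vector, and then $\iota^2=1$. If $w=1$, then $\iota$ permutes the weight lines. Those it preserves are indexed by the $2^m$ sets containing one element from each pair $\{i,i'\}$. They are conjugate to the highest weight line under $\Sp_n$, which commutes with $\iota$. So for both values of $w$,
$$\tr\iota=2^{mw}.$$

Let $K^+=\prod K_v^+$, where $K_r^+=\ker\chi_r$, where $K_v^+$ is the principal congruence subgroup of level $v$ for $v=q,s$, and where $K_v^+=K_v$ otherwise. Put $X=\GL_n(\R)/\R_{>0}\SO(n)$. The group $\GL_n(\Q)$ acts freely on $X\times\GL_n(\A_f)/K^+$, and we call the quotient manifold $Y$. The representation $W$ defines a local system on $Y$. Its complex cohomology is computed by the $W_\C$-valued differential forms with $\phi(\alpha y,\alpha g)=\alpha\phi(y,g)$ for $\alpha\in\GL_n(\Q)$. An element $h\in\GL_n(\A_f)$ normalizing $K^+$ acts by right translation $R(h)$. The formula
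$$(A\phi)(y,g)=\mu_f(\det g)^{-1}\,\iota\,\phi(\Theta y,\Theta g)$$
preserves the equivariance condition. It defines an involution $A$ of the cohomology, rational over the field of values of $\nu$, and
\begin{equation}\label{commute}
R(h)A=\mu_f(\det h)^{-1}A\,R(\Theta h).
\end{equation}
By \eqref{chi} and \eqref{commute}, $A$ preserves the subspace $H\subset H^*(Y,W_{\bar\Q})$ on which $K$ acts through $\chi$.

When $r=2$ we use one more operator. The matrix
$$\varpi=E_{12}+\dots+E_{n-1,n}+2E_{n1}\in\GL_n(\Q_2)$$
normalizes $K_2$ and $\chi_2$, so $U=R(\varpi)$ acts on $H$. We have $\det\varpi=-2$, $\Theta(\varpi)=-\varpi^{-1}$ and $-1\in K_2^+$. Hence
\begin{equation}\label{xi}
UA=\xi_0^2\,AU^{-1},\qquad\text{where }\xi_0^2=2^w\nu_2(2)^{-1}.
\end{equation}
Since $(\frac2q)=-1$, the product formula shows that $\xi_0^2$ is $1$ in cases 2 and 3, is $-2$ in case 4, and is $-\omega(2)$ in case 5.

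\subsection{Fixed points}

We write $\Lef$ for the alternating sum of traces and $\Eu$ for the Euler characteristic. Let $\Lambda=\Sp_n(\Q)\cap K$. Harder \cite{Ha} proved that $\Eu(\Sp_n(\Z))=\prod_{i=1}^m\zeta(1-2i)$. Multiplying by the local indices gives
$$\Eu(\Lambda)=\prod_{i=1}^m\zeta(1-2i)\cdot\frac{q^{2i}-1}{|C|}\cdot(r^{2i}-1)\cdot(s^i+1).$$
As $\ord_2(s^i+1)=1$, Lemma \ref{zeta} and the table yield
\begin{equation}\label{valuation}
\ord_r\bigl(2^{mw}\Eu(\Lambda)\bigr)=\begin{cases}0&\text{in case 1,}\\ m&\text{in cases 2--5.}\end{cases}
\end{equation}

\begin{prop}\label{lef}
We have $\Lef(A\,|\,H)=2^{1+mw}\Eu(\Lambda)$. If $r=2$, then $\Lef(AU\,|\,H)=0$.
\end{prop}

\begin{proof}
Let $u=1$ or, if $r=2$, $u=\varpi$. Projecting onto $H$ gives
\begin{equation}\label{average}
\Lef(AR(u)\,|\,H)=\frac1{[K:K^+]}\sum_{h\in K/K^+}\chi(h)^{-1}L_h,
\end{equation}
where $L_h$ is the Lefschetz number of $AR(uh)$ on the whole cohomology. This operator covers the map $f_h\colon[y,g]\mapsto[\Theta y,\Theta(g)uh]$ of $Y$, which has finite order because $\Theta(uh)uh\in K$. The map extends to the Borel--Serre compactification, and the fixed point formula applies (see \cite{Ro}, \cite[\S4]{Ki}). It says that $L_h$ is the sum, over the components $Z$ of the fixed set, of $\Eu(Z)$ times the trace on a fibre of the local system over $Z$.

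Suppose that $[y,g]$ is fixed. After changing $h$ within its coset, there is $\alpha\in\GL_n(\Q)$ with
$$\alpha\,\Theta y=y,\qquad \alpha\,\Theta(g)\,uh=g.$$
Then $N=\alpha\Theta(\alpha)$ fixes $y$ and equals $g(\Theta(uh)uh)^{-1}g^{-1}$, so it has finite order. The prime factors of this order are at most $n+1$, hence smaller than $p$ and $q$. As $N$ is conjugate into $K_q$, its order divides $|C|/p$. It is also the order of $\bar N=\Theta(\bar h)\bar h$, where $\bar h\in\GL_n(\F_q)$ is the reduction of $h$.

We claim that $L_h=0$ if $\bar N\ne1$. We may assume that there is a fixed point, so $\bar N$ has order $2$ and we are in case 4 or 5. The bilinear form $B$ on $\F_q^n$ with matrix $J^{-1}\bar h$ satisfies $B(v,v')=-B(\bar Nv',v)$. The two eigenspaces of $\bar N$ are therefore orthogonal, and $B$ is symmetric and non-degenerate on the $(-1)$-eigenspace. A reflection in that space gives an isometry of $B$ of determinant $-1$. Lift it to $z\in\GL_n(\Z_q)$. Then $\Theta(z)uhz^{-1}\in uhK^+$, and $\mu_f(\det z)=(\frac{-1}q)=-1$. By \eqref{commute}, $R(z)$ conjugates $AR(uh)$ to its negative. This proves the claim.

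It remains to count the fixed points with $N=1$. This equation says that $\alpha J$ is alternating, so $\alpha=\beta\Theta(\beta)^{-1}$ for some $\beta\in\GL_n(\Q)$. Translating by $\beta^{-1}$, we obtain a representative with
$$\Theta y=y,\qquad\Theta(g)^{-1}g\in uhK^+.$$
Since $\GL_n(\Q)$ acts freely, it is unique up to $\Sp_n(\Q)$ and $K^+$. Conversely, every such pair gives a fixed point with $N=1$. The determinant of $\Theta(g)^{-1}g$ is a square, so there are no such points if $u=\varpi$. This proves the second assertion.

Now let $u=1$. We show that
\begin{equation}\label{forms}
\{g\in\GL_n(\A_f):\Theta(g)^{-1}g\in K\}=\Sp_n(\A_f)K.
\end{equation}
Suppose that $\Theta(g_v)^{-1}g_v\in K_v$. The lattice $g_v\Z_v^n$ is self-dual for the symplectic form, so after multiplying on the left by $\Sp_n(\Q_v)$ we may assume $g_v\in\GL_n(\Z_v)$. For $v=r,q,s$, the reduction of $g_v$ takes the standard flag (for $v=s$, the standard Lagrangian) to a self-dual one. By Witt's theorem we may assume that it preserves it. For $v=r,q$ we then multiply by a diagonal symplectic matrix to make the first $m$ diagonal entries $1$ modulo $v$. The last $m$ are now congruent to those of $\Theta(g_v)^{-1}g_v$, so $g_v\in K_v$. The other inclusion is clear.

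By \eqref{forms} and strong approximation, the disjoint union over $h$ of these fixed sets is $\Lambda\backslash(X^\Theta\times K/K^+)$. The space $X^\Theta$ consists of two copies of the Siegel upper half space, one for each sign of the determinant. The union thus has Euler characteristic $2[K:K^+]\Eu(\Lambda)$. At a point $(y,g)$ with $g\in K$, the trace on the fibre is $\nu(\det g)^{-1}\tr\iota$, while $\chi(h)^{-1}=\chi(\Theta g)/\chi(g)=\nu(\det g)$. Substituting in \eqref{average} gives the first assertion.
\end{proof}

\subsection{The contribution of a cusp form}

By Franke's theorem \cite{Fr}, the cohomology of $Y$ is computed by automorphic forms. A form that transforms by $\chi_r$ generates a representation of $\GL_n(\Q_r)$ whose proper Jacquet modules vanish, so it is cuspidal. Thus
$$H_\C=\bigoplus_\pi H_\pi,\qquad H_\pi=H^*(\mathfrak{sl}_n,\SO(n);\pi_\infty\otimes W)\otimes\pi_f^{K,\chi},$$
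where $\pi$ runs over finitely many cuspidal representations with $\pi\otimes|\det|^{w/2}$ unitary. We keep only those with $H_\pi\neq0$. By strong multiplicity one, the $H_\pi$ are the joint eigenspaces of the unramified Hecke operators, and so are defined over $\bar\Q$. By \eqref{commute}, $A$ permutes them, and it preserves $H_\pi$ exactly when
\begin{equation}\label{selfdual}
\pi^\vee\simeq\pi\otimes\mu.
\end{equation}
For such $\pi$, Schur's lemma shows that $A$ acts on $H_\pi$ as a tensor product $A_\infty\otimes A_f$. We scale the factors so that both are involutions.

The following computation is standard; compare \cite{BS}, \cite{CC}.

\begin{lemma}\label{infinity}
The integer $\Lef(A_\infty)$ is divisible by $2^m$.
\end{lemma}

\begin{proof}
Write $\mathfrak{sl}_n=\mathfrak{so}(n)\oplus\mathfrak p$. The representation $\pi_\infty$ is generic, cohomological and unitary up to twist. We recall its cohomology from \cite[Lemme 3.14]{Cl} and \cite[\S\S3, 5]{VZ}. Its restriction to $(\mathfrak{sl}_n,\SO(n))$ is the sum of two irreducible modules $\pi_\pm$ with different lowest $\SO(n)$-types. They are attached to Borel subalgebras $\mathfrak b_\pm=\mathfrak t+\mathfrak a+\mathfrak u_\pm$ that are stable under the Cartan involution, where $\mathfrak t\subset\mathfrak{so}(n)$ and where $\mathfrak a\subset\mathfrak p$ has dimension $m-1$. The cohomology of $\pi_\pm\otimes W$ in degree $j$ is
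$$\Hom_{\SO(n)}(\textstyle\bigwedge^j\mathfrak p\otimes W^\vee,\pi_\pm).$$
These homomorphisms take values in the lowest type. They are determined by their restriction to $\bigwedge^{\rm top}(\mathfrak u_\pm\cap\mathfrak p)\otimes\bigwedge^*\mathfrak a\otimes l_\pm$, where $l_\pm\subset W^\vee$ is the $\mathfrak b_\pm$-highest weight line, and the total dimension is $2^{m-1}$.

Now $\Theta$ is the Cartan involution followed by conjugation by $J\in\SO(n)$. Hence $A_\infty$ is induced by $-1$ on $\mathfrak p$, together with operators on $\pi_\infty$ and $W^\vee$ that intertwine the Cartan involution. The first operator commutes with $\SO(n)$, so it preserves each of $\pi_\pm$ and is a scalar on its lowest type. The second preserves $l_\pm$. So $A_\infty$ acts on the degree $j$ cohomology of $\pi_\pm\otimes W$ by $(-1)^j\epsilon_\pm$, with signs $\epsilon_\pm$ independent of $j$. Thus $\Lef(A_\infty)=2^{m-1}(\epsilon_++\epsilon_-)$.
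\end{proof}

\begin{theorem}\label{global}
Let $\tau\in G_\Q$ fix the values of $\chi$ and $\nu$, and also $\xi_0$ if $r=2$. There is a $\pi$ occurring in $H$ and satisfying \eqref{selfdual} whose Hecke eigenvalues are fixed by $\tau^j$ for some $j\ge1$ prime to $r$.
\end{theorem}

\begin{proof}
The element $\tau$ acts semilinearly on $H$, commuting with $A$, with the Hecke operators, and with $U$ if $r=2$. It therefore permutes the $\pi$ satisfying \eqref{selfdual} and preserves the integers $\Lef(A\,|\,H_\pi)$. For odd $r$ their sum is prime to $r$, by Proposition \ref{lef} and \eqref{valuation}. So some orbit has length prime to $r$.

Let $r=2$. As $\varpi^n=2$ is central, $U$ is diagonalizable on $\pi_f^{K,\chi}$. By \eqref{xi}, $A_f$ takes the $\xi$-eigenspace to the $\xi_0^2/\xi$-eigenspace, so only $\xi=\pm\xi_0$ contributes to the traces of $A$ and $AU$. Let $L^\pm(\pi)$ be the Lefschetz number of $A$ on the $(\pm\xi_0)$-eigenspace in $H_\pi$. It is $\Lef(A_\infty)$ times the trace of an involution, hence a multiple of $2^m$. Proposition \ref{lef} says that
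$$\sum_\pi\bigl(L^+(\pi)+L^-(\pi)\bigr)=2^{1+mw}\Eu(\Lambda),\qquad\sum_\pi\bigl(L^+(\pi)-L^-(\pi)\bigr)=0.$$
By \eqref{valuation}, the integers $2^{-m}L^+(\pi)$ have odd sum. They are constant on the orbits of $\tau$, so some orbit has odd length.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{odd}}\label{proofs}

\subsection{The Galois representation}

In case 1 put $\tau=\sigma^{t(r-1)}$, which fixes $\zeta_p$ and $\zeta_r$. In the other cases put $\tau=\sigma^t$ if $\delta=1$, and $\tau=\sigma^tc$ if $\delta=-1$. Again $\tau$ fixes $\zeta_p$. In case 4 it fixes $\zeta_8$, and hence $\xi_0=\sqrt{-2}$. In case 5 it fixes all $2^b$-th roots of unity. These include $\xi_0$, because $2$ is a square modulo $s$ and $b\geq 3$. Theorem \ref{global} therefore provides $\pi$ and $j$. Put $e=t(r-1)j$ in case 1 and $e=tj$ otherwise, so that $e/t$ is prime to $r$.

The representation $\pi$ is regular algebraic, cuspidal and essentially self-dual. By \cite[Theorem 2.1.1]{BLGGT}, which incorporates the sign theorem of \cite{BC}, there is a continuous representation $\rho\colon G_\Q\to\GSp_n(\bar\Q_\ell)$ with multiplier
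$$\lambda=\nu^{-1}\varepsilon^{1-n-w},$$
where $\varepsilon$ is the cyclotomic character. It is symplectic because $\lambda(c)=-1$. At each $v\ne\ell$, its Frobenius-semisimplified Weil--Deligne representation is the parameter of $\pi_v\otimes|\det|^{(1-n)/2}$. By Lemma \ref{local}(1) the reduction $\rhobar$ is irreducible. A stable lattice is then self-dual up to scaling, so $\Gamma=\rhobar(G_\Q)$ lies in $\GSp_n(\bar\F_\ell)$. We use the same letters for characters and their reductions.

Put $\kappa=\nu$ if $\delta=-1$, and $\kappa=1$ otherwise. Then $\kappa^2=1$, and $\kappa=1$ outside case 4. If $\pi'$ occurs in $H$ and satisfies \eqref{selfdual}, its complex conjugate is $\pi'^\vee\otimes|\det|^{-w}=\pi'\otimes\nu$. Applying this along the orbit of $\tau$, we see that $\sigma^e$ takes the Hecke eigenvalues of $\pi$ to those of $\pi\otimes\kappa$. Traces of Frobenius under $\rho$ are Hecke eigenvalues, so
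\begin{equation}\label{trace}
(\tr\rhobar(g))^{\ell^e}=\kappa(g)\tr\rhobar(g)\qquad(g\in G_\Q).
\end{equation}

\subsection{The image is large}\label{large}

As $\pi_q$ contains $\chi_q$, it has an eigenvector for the Iwahori subgroup with character $\prod_i\tilde\chi_i(h_{ii})$, where the $\tilde\chi_i$ are characters of $\F_q^\times$ and the product extends $\chi_q$. So $\pi_q$ is a subquotient of a principal series induced from characters whose restrictions to $\Z_q^\times$ are the $\tilde\chi_i$ \cite{Roc}. Hence $\rho$ is tame at $q$, and the semisimplification of $\rho|_{I_q}$ is $\bigoplus\tilde\chi_i$ by class field theory. Take $g\in I_q$ whose image in $\F_q^\times$ has order $p$, and let $x\in\rhobar(I_q)$ be the semisimple part of $\rhobar(g)$. It has multiplier $1$ and eigenvalues $\zeta^{\pm a_i}$, with $\zeta$ of order $p$. Since $q\equiv1\pmod p$, it is central in $\rhobar(D_q)$. Thus $D_q$ preserves each eigenline of $x$.

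Suppose that $\Gamma$ permutes the summands of a decomposition $V_1\oplus\dots\oplus V_d$. As $p>n$, each $V_i$ is stable under $x$. It is then a sum of eigenlines, and so is stable under $D_q$. The action of $G_\Q$ on the summands is therefore trivial on $D_q$ and unramified outside $S$, and it factors through $\mathrm{Gal}(M/\Q)$. By the choice of $q$, the element $\gamma$ acts trivially. Lemma \ref{local}(2) now gives $d=1$. So $\Gamma$ is primitive.

If $\ell=2$, we are in case 1 and $\lambda$ is trivial modulo $2$. Suppose that $\Gamma$ preserves a non-degenerate quadratic form up to scalars. The Dickson invariant gives a homomorphism $G_\Q\to\Z/2\Z$. It is trivial on $D_q$, which preserves the totally singular subspace spanned by the eigenlines for $\zeta^{a_1},\dots,\zeta^{a_m}$. As before it is trivial on $\gamma$. The form produced in Theorem \ref{crucial} has the symplectic form as its polar form, so it is fixed by $\Gamma$, and this contradicts Lemma \ref{local}(3).

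By Theorem \ref{crucial}, we may assume that \eqref{trapped} holds with $\F=\F_{\ell^k}$.

\subsection{The exponent}

Since $x\in\Sp_n(\F)$, its set of eigenvalues is stable under raising to the power $\ell^k$. By Theorem \ref{crucial}(1), $\ell^k\equiv\pm1\pmod p$, so the order of $\ell$ modulo $p$ divides $2k$. This gives $t\mid k$ in cases 1--4, and $t\mid2k$ in case 5.

In case 5 the argument used at $q$ shows that $\rhobar(I_s)$ contains an element whose eigenvalues are $1$ and a root of unity $z$ of order $2^b$. By \eqref{trapped}, the set $\{1,z,z^{-1}\}$ of ratios of eigenvalues is stable under raising to the power $\ell^k$. So $\ell^k\equiv\pm1\pmod{2^b}$, and $\ord_2(\ell^{2k}-1)>b=\ord_2(\ell^t-1)$. Hence $2k/t$ is even, and again $t\mid k$.

The perfect group $\Sp_n(\F)$ lies in the image of the commutator subgroup of $G_\Q$, on which $\kappa$ is trivial. Its traces take every value in $\F$. So \eqref{trace} gives $k\mid e$. Altogether
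$$t\mid k\mid e,$$
and $k/t$ is prime to $r$. By \eqref{trapped} the projective image of $\Gamma$ is $\PSp_n(\F)$ or $\PGSp_n(\F)$. This proves Theorem \ref{odd}.

\subsection{The group}\label{which}

From now on $r=2$, so $\ell$ and $e/k$ are odd. For $g\in G_\Q$ put $g_1=\rhobar(g)/\sqrt{\lambda(g)}$. By \eqref{trapped}, raising the entries of $g_1$ to the power $\ell^k$ multiplies $g_1$ by a sign $\eta(g)$. The map $\eta$ is a character. The projective image is $\PSp_n(\F)$ if $\eta=1$, and $\PGSp_n(\F)$ otherwise.

As $e/k$ is odd, the power $\ell^e$ also multiplies $g_1$ by $\eta(g)$. Taking traces and using \eqref{trace}, we find
\begin{equation}\label{eta}
\eta=\kappa\,\lambda^{(1-\ell^e)/2}
\end{equation}
on the elements of non-zero trace. Every coset of the commutator subgroup contains such an element, because $\Sp_n(\F)$ spans the matrix algebra. So \eqref{eta} holds everywhere. We evaluate it in each case.
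\begin{itemize}
\item In case 2, $e$ and $1-n$ are odd, so $\eta=\varepsilon^{(\ell-1)/2}\ne1$.
\item In case 3, $e$ is even, so $\eta=1$.
\item In case 4, $\lambda=\nu\varepsilon^{-n}$ and $\ell^e\equiv\delta\pmod4$, so $\eta=\kappa\,\nu^{(1-\delta)/2}=1$.
\item In case 5, $\ord_2(\ell^e-1)=b$, so $\eta|_{I_s}=\omega^{2^{b-1}}\neq1$.
\end{itemize}
This proves the assertions of Theorem \ref{main} about $\PSp_n$ and $\PGSp_n$.

In cases 2 and 5 we have $\kappa=1$, and $\lambda$ takes values in $\F$. Write $\rhobar(g)=zh$ with $z$ scalar and $h\in\GSp_n(\F)$. Then $z^2\in\F$. Multiplying by an element of $\Sp_n(\F)$, we may assume that $\tr h\ne0$, and then \eqref{trace} gives $z\in\F_{\ell^e}$. Since $e/k$ is odd, $z\in\F$. Hence $\F^\times\Gamma=\GSp_n(\F)$. Twist $\rhobar$ by a character $G_\Q\to\F^\times$ that is surjective on inertia at some prime where $\rhobar$ is unramified. The new image is $\GSp_n(\F)$. This completes the proof of Theorem \ref{main}.

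\medskip
\noindent{\bf Remarks:}
\begin{itemize}
\item The fields cut out by the projective representations are unramified outside $\{r,\ell,q,s,\infty\}$.
\item The congruence in Theorem \ref{main}(2) is needed so that $\tau$ fixes $\sqrt{-2}$. We do not obtain $\PSp_n(\F_{\ell^k})$ with $k$ odd when $\ell\equiv\pm3\pmod 8$.
\item A set of cardinality prime to $6$ can be a union of orbits of lengths $2$ and $3$. For this reason the argument does not treat two primes $r$ at once.
\end{itemize}

\section{Varying the characteristic}\label{extra}

We prove Theorem \ref{horizontal} by reducing one of our forms at other primes. Fix $k$. Carry out the construction above for the prime $7$, with $t$ a large odd multiple of $k$, in the case that corresponds to the desired group. We obtain $S$, $\pi$, $\sigma$ and $e$, and a residual image with field $\F_{7^{k_0}}$. Here $k\mid k_0\mid e$ and $e/k$ is odd. From now on $\rho$ is attached to $\pi$ at a place above a large prime $\ell$. The use of tame inertia weights in the next lemma is a familiar device, as in the series of papers ending with \cite{ADSW}.

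\begin{lemma}
For all sufficiently large $\ell$, the image of $\rhobar$ satisfies \eqref{trapped} for some $\F$.
\end{lemma}

\begin{proof}
The argument of \S\ref{large} applies once we know that $I_\ell$ preserves each summand of a decomposition permuted by $G_\Q$. Suppose that it has an orbit of length $d>1$. Since $\ell>n$, it acts on the summands through a cyclic tame quotient. The sum of the spaces in the orbit is then induced from the subgroup of index $d$. So two of the characters in the semisimplification of $\rhobar|_{I_\ell}$ have a ratio of order $d\le n$.

By \cite[Theorem 2.1.1]{BLGGT}, $\rho$ is crystalline at $\ell$ with Hodge--Tate weights in an interval of length $n$. By \cite[Th\'eor\`eme 5.3]{FL}, after a common twist these characters are powers of a fundamental character of some level $h$, with exponents $\sum_{i<h}b_i\ell^i$ and $0\le b_i\le n$. The $d$-th power of a ratio of two of them has an exponent of absolute value at most $n^2(\ell^h-1)/(\ell-1)$. For $\ell>n^2+1$ this is less than $\ell^h-1$. So the $d$-th power is trivial only if the ratio is, a contradiction.
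\end{proof}

Let $E$ be a Galois number field containing the Hecke eigenvalues of $\pi$ and $\zeta_8$, and also $\zeta_{2^{b+1}}$ in case 5. For primes $v\notin S\cup\{q\}$, let $z_v\in E$ be the value of $(\tr\rho)^2/\lambda$ at a Frobenius element at $v$. It does not depend on $\ell\ne v$. On a group satisfying \eqref{trapped}, the values of $\tr^2/\lambda$ lie in $\F$ and include all squares. So the reductions of the $z_v$ generate $\F$.

Let $f$ be the least positive integer such that $\sigma^f$ fixes every $z_v$. Then $f\mid e$, and reduction modulo $7$ shows that $k_0\mid f$. Put $\sigma'=\sigma^{f/k}$ and $e'=ek/f$. The least positive power of $\sigma'$ fixing every $z_v$ is the $k$-th. Moreover $\sigma'^{\,e'}=\sigma^e$, and $e'/k$ and $e/e'$ are odd.

The primes $\ell$ having a place with Frobenius $\sigma'|_E$ have positive density. Take a large such $\ell$ and reduce at that place. The reductions of the $z_v$ lie in $\F_{\ell^k}$. Finitely many $z_v$ suffice to exclude every smaller power of $\sigma'$, and their distinct conjugates stay distinct modulo large primes. Hence $\F=\F_{\ell^k}$.

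The relation \eqref{trace} holds with $e'$ in place of $e$. We have $e'\equiv e\pmod2$, and $\ell^{e'}\equiv7^e$ modulo $8$, and also modulo $2^{b+1}$ in case 5. The computation of \S\ref{which} therefore applies without change and gives the desired group over $\F_{\ell^k}$. This proves Theorem \ref{horizontal}.

\end{document}
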